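\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{definition}{\bf Definition}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{example}{\bf Example}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[The spherical spin glass with $n$ components]{The spherical spin glass with $n$ components at zero temperature: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhou's theorem that a spherical mixed $p$-spin model with $n$ components is at most $n$-RSB or $n$-FRSB at zero temperature. A convexity argument places a point where $(\xi'')^{-1/2}$ has negative second derivative between suitable points of any two gaps of the Parisi measure. An identity of Sylvester and the mean value theorem show that this second derivative is negative on at most $n-1$ intervals. No equations for the parameters of the measure have to be solved.
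\end{abstract}

\maketitle

\section{Introduction and main results}\label{main}

Fix integers $n\geq 1$ and $2<p_1<\cdots<p_n$, and positive weights $\lambda_1,\dots,\lambda_n$ with sum $1$. (A vanishing weight may be discarded, which only lowers $n$.) The spherical mixed $p$-spin model with these $n$ components is the centered Gaussian field $H_N$ on $S_N=\{\sigma\in\mathbb{R}^N:\sum_i\sigma_i^2=N\}$ with covariance
\[
\mathbb{E}H_N(\sigma^1)H_N(\sigma^2)=N\xi\Big(\frac1N\sum_{i=1}^N\sigma^1_i\sigma^2_i\Big),
\qquad
\xi(x):=\sum_{i=1}^n\lambda_ix^{p_i}.
\]
Background can be found in the book \cite{MPV} and the survey \cite{Subag}.

Let $\mathcal{K}$ be the set of finite measures on $[0,1]$ of the form
\[
\nu(dx)=\gamma(x)\mathbf{1}_{[0,1)}(x)\,dx+\Delta\,\delta_{\{1\}}(dx),
\]
with $\Delta>0$ and with $\gamma\geq0$ nondecreasing and right-continuous. By Chen and Sen \cite[Theorem 1]{ChenSen} and Jagannath and Tobasco \cite{JT17}, the maximum energy is given by a zero-temperature version of the Crisanti--Sommers formula \cite{CS}: almost surely,
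\[
\lim_{N\to\infty}\frac1N\max_{\sigma\in S_N}H_N(\sigma)
=\min_{\nu\in\mathcal{K}}\frac12\Big(\int_0^1\xi'(x)\,\nu(dx)+\int_0^1\frac{dx}{\nu([x,1])}\Big).
\]
The minimizer $\nu_P$ is unique and is called the Parisi measure at zero temperature. We write $\gamma_P$ and $\Delta_P$ for its two parts, and define a measure $\rho_P$ on $[0,1)$ by $\rho_P([0,x])=\gamma_P(x)$. As is customary, the \emph{support} of the Parisi measure means the closed set
\[
S:=\operatorname{supp}\rho_P\cup\{1\}.
\]
A \emph{gap} is a connected component of $[0,1]\setminus S$.

The pure model, $n=1$, has $S=\{0,1\}$ \cite{ChenSen}. Auffinger and Zeng \cite{AZeng} found mixtures for which $S$ has three points, and Auffinger and Zhou \cite{AZhou} obtained the phase diagram for $n=2$. For general mixtures, Jagannath and Tobasco \cite{JT17,JT18} confined the Parisi measure to a finite-dimensional family determined by the sign of $\psi''$, where
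\[
\psi(x):=\xi''(x)^{-1/2},\qquad x>0.
\]
Zhou \cite[Theorem 1]{Zhou} gave a bound that depends on $n$ alone. That theorem is the subject of this paper. It involves the following two structures.

\begin{definition}[$k$-RSB]\label{defrsb}
The measure $\nu_P$ is $k$-RSB if there are $0=q_0<q_1<\cdots<q_k=1$ and $0<m_1<\cdots<m_k$ such that $\gamma_P=m_l$ on $[q_{l-1},q_l)$ for $1\leq l\leq k$.
\end{definition}

\begin{definition}[$k$-FRSB]\label{deffrsb}
The measure $\nu_P$ is $k$-FRSB if there are $0<m_1<\cdots<m_k$ and
\[
0=a_1<b_1\leq a_2<b_2\leq\cdots\leq a_k<b_k\leq a_{k+1}=1,
\]
with $b_l<a_{l+1}$ for some $l$, such that $\gamma_P=m_l$ on $[a_l,b_l)$ for $1\leq l\leq k$ and $\gamma_P$ is strictly increasing on $\bigcup_{l=1}^k[b_l,a_{l+1})$.
\end{definition}

\begin{remark}
These are the notions of \cite{Zhou}, with the steps numbered consecutively instead of in blocks. As in \cite[Example 1 and Theorem 3]{Zhou}, the last strictly increasing piece may extend up to $1$.
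\end{remark}

\begin{theorem}\label{atmost}
For the spherical model with $n$ components, $\nu_P$ is $k$-RSB or $k$-FRSB for some $1\leq k\leq n$. Its support $S$ has at most $n+1$ connected components, and in particular at most $n+1$ isolated points.
\end{theorem}

The plan of comparing $k$ with the number of oscillations of $\psi''$ is Zhou's. In \cite{Zhou} the comparison goes through explicit systems of equations for $k$-RSB and $k$-FRSB measures and a study of their critical points. We instead pick one point in each gap and use convexity, which treats both cases together and assumes nothing about the form of $\nu_P$. This step is a variant of the argument for the rule of signs in \cite{JT17,JT18}, whose first part goes back to \cite{CS} and \cite[Proposition 2.2]{Tal06}.

To count the oscillations, \cite[Section 4]{Zhou} invokes Descartes' rule of signs for a bound of $2(n-1)$ on the positive roots of $\psi''$. The next example shows that a different argument is needed here.

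\begin{example}\label{descartes}
With $c_i=\lambda_ip_i(p_i-1)$, the function $\psi''$ has the sign of
\[
3(\xi''')^2-2\xi''\xi''''=\sum_{i,j=1}^nc_ic_j\big(3p_ip_j-p_i^2-p_j^2-p_i-p_j\big)x^{p_i+p_j-6}.
\]
For $(p_1,p_2,p_3,p_4)=(3,7,12,18)$, the factor in parentheses takes the following values:
\[
\begin{array}{c|rrrrrrrrrr}
p_i+p_j&6&10&14&15&19&21&24&25&30&36\\ \hline
\text{factor}&3&-5&35&-60&40&-192&120&-20&150&288
\end{array}
\]
The coefficients change sign $8$ times, while $2(n-1)=6$.
\end{example}

We do not expand this polynomial. We regard it as the first of the quadratic elements that Sylvester \cite{Sylvester} used to prove Newton's rule for imaginary roots, and pass from each element to the next by the mean value theorem. These elements and the identity \eqref{sylvester} between them are Sylvester's; our contribution is their use in this problem. The only result on spin glasses that we use is the first-order optimality condition of Chen and Sen, which is also the starting point of \cite{Zhou}. The computational criteria for individual phases in \cite[Theorems 2 and 3]{Zhou} are separate statements, which we neither use nor reprove.

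Section \ref{Secgaps} bounds the number of gaps in terms of $\psi''$. Section \ref{Seccount} counts the intervals on which $\psi''$ is negative. Theorem \ref{atmost} is deduced in Section \ref{Secproof}.

\section{Gaps of the Parisi measure}\label{Secgaps}

This section proves the following bound.

\begin{lemma}\label{gaps}
We have $0\in S$. If there are at least $k$ gaps, then $\{x>0:\psi''(x)<0\}$ has at least $k-1$ connected components.
\end{lemma}

For $x\in[0,1]$, set
\[
\phi(x):=\Delta_P+\int_x^1\gamma_P(t)\,dt,
\qquad
g(x):=\int_x^1\Big(\xi'(t)-\int_0^t\frac{dr}{\phi(r)^2}\Big)dt.
\]
The function $\phi$ is positive, continuous and concave, and it is affine on each gap. We recall the optimality condition; see also \cite[Section 1.2]{JT17}.

\begin{theorem}[Necessity part of Theorem 2 in \cite{ChenSen}]\label{criterion}
One has $g'(1)=0$ and $g\geq0$ on $[0,1]$, and $\rho_P$ is concentrated on $\{g=0\}$.
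\end{theorem}

By its definition, $g\in C^2([0,1])$, $g(1)=g'(0)=0$ and $g''=\phi^{-2}-\xi''$. Every point of $S$ is therefore a zero and a minimum of $g$. As $g'$ vanishes at both ends of $[0,1]$, we get
\begin{equation}\label{contact}
g=g'=0\quad\text{and}\quad g''\geq0\qquad\text{on all of }S.
\end{equation}

\begin{proof}[Proof of Lemma \ref{gaps}]
Suppose that $q:=\min S>0$. Then $\phi$ is constant on $[0,q]$, so $g''$ is strictly decreasing there. Since $g''(q)\geq0$, this gives $g'(q)>g'(0)=0$, contrary to \eqref{contact}. Hence $0\in S$, and every gap is an interval $(a,b)$ with $a,b\in S$.

Put $D:=\psi-\phi$, with $D(0):=D(0+)=+\infty$. Then $D$ has the same sign as $g''$, so $D\geq0$ on $S$. On a gap $(a,b)$ we have $\int_a^bg''=0$ by \eqref{contact}. Moreover, $g''$ is not identically zero there, because $\xi''\phi^2$ is a nonconstant polynomial on $(a,b)$. Thus $D$ is negative somewhere in $(a,b)$, and its minimum over $[a,b]$ is attained at an interior point $x$. Since $\phi$ is affine near $x$,
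\[
D(x)<0\quad\text{and}\quad\psi''(x)=D''(x)\geq0.
\]

Choose such points $x_1<\cdots<x_k$ in $k$ distinct gaps. For $l<k$, the interval $(x_l,x_{l+1})$ contains a point of $S$, at which $D\geq0$. So $D$ is not convex on $[x_l,x_{l+1}]$. As $-\phi$ is convex, $\psi$ is not convex on this interval, and $\psi''(y_l)<0$ for some $y_l\in(x_l,x_{l+1})$. The points $y_1,\dots,y_{k-1}$ are separated by the $x_l$, so they lie in distinct components of $\{\psi''<0\}$.
\end{proof}

\section{A rule of signs for $n$ components}\label{Seccount}

The number of terms of $\xi$ enters through the next lemma.

\begin{lemma}\label{count}
The set $\{x>0:\psi''(x)<0\}$ has at most $n-1$ connected components.
\end{lemma}

\begin{proof}
For $2\leq j\leq p_n-1$, define the polynomial
\[
W_j:=(j+1)\big(\xi^{(j+1)}\big)^2-j\,\xi^{(j)}\xi^{(j+2)},
\]
and let $N_j$ be the number of components of $\{x>0:W_j(x)<0\}$. Since $\psi''=\frac14(\xi'')^{-5/2}W_2$, we must bound $N_2$. We have $N_{p_n-1}=0$, because $\xi^{(p_n+1)}=0$. At most $n-1$ of the exponents $p_i$ lie in $[2,p_n-2]$, so it is enough to show that
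\begin{equation}\label{step}
N_j\leq N_{j+1}+\mathbf{1}_{\{p_1,\dots,p_n\}}(j)\qquad\text{for }2\leq j\leq p_n-2.
\end{equation}

Fix such a $j$. Both $\xi^{(j+1)}$ and $\xi^{(j+2)}$ are positive on $(0,\infty)$. There the function
\[
V:=\frac{W_j}{\xi^{(j+2)}}=(j+1)\frac{(\xi^{(j+1)})^2}{\xi^{(j+2)}}-j\,\xi^{(j)}
\]
has the sign of $W_j$, while its derivative
\begin{equation}\label{sylvester}
V'=(j+2)\,\xi^{(j+1)}-(j+1)\frac{(\xi^{(j+1)})^2\,\xi^{(j+3)}}{(\xi^{(j+2)})^2}
=\frac{\xi^{(j+1)}}{(\xi^{(j+2)})^2}\,W_{j+1}
\end{equation}
has the sign of $W_{j+1}$.

Let $(a,b)$ be a component of $\{x>0:V(x)<0\}$. If $a>0$, then $V(a)=0$. If $a=0$ and $j\notin\{p_1,\dots,p_n\}$, then $V(0+)=0$, because $-j\xi^{(j)}\leq V<0$ on $(0,b)$ and $\xi^{(j)}(0)=0$. Hence at least $N_j-\mathbf{1}_{\{p_1,\dots,p_n\}}(j)$ components satisfy $V(a+)=0$.

In each of these, the mean value theorem gives a point $u\in(a,b)$ with $V'(u)<0$. If $b<\infty$, then $V(u)<0=V(b)$, so there is also a point $v\in(u,b)$ with $V'(v)>0$. Thus $W_{j+1}$ is negative at each of the points $u$ and is positive somewhere between any two of them. They lie in distinct components of $\{W_{j+1}<0\}$, which proves \eqref{step}.
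\end{proof}

\section{Proof of Theorem \ref{atmost}}\label{Secproof}

\begin{proof}[Proof of Theorem \ref{atmost}]
By Lemmas \ref{gaps} and \ref{count}, the number $k$ of gaps is at most $n$. It remains to read off the form of $\gamma_P$.

We have $0\in S$, $g(0)=g'(0)=0$ and $g''(0)=\phi(0)^{-2}>0$. So $g>0$ immediately to the right of $0$, and $0$ is isolated in $S$. In particular $k\geq1$ and $\rho_P(\{0\})>0$. List the gaps from left to right as $(a_1,b_1),\dots,(a_k,b_k)$, where $a_1=0$, and put $a_{k+1}=1$. Then
\[
S=\{0\}\cup[b_1,a_2]\cup\cdots\cup[b_k,a_{k+1}]
\]
has $k+1\leq n+1$ components.

On $[a_l,b_l)$ the function $\gamma_P$ equals a constant $m_l$, and $m_1=\rho_P(\{0\})>0$. By the definition of $S$, we have $\gamma_P(x)<\gamma_P(y)$ whenever $0\leq x<y<1$ and $(x,y)$ meets $S$. Hence $m_1<\cdots<m_k$, and $\gamma_P$ is strictly increasing on $\bigcup_l[b_l,a_{l+1})$. So $\nu_P$ is $k$-RSB if $b_l=a_{l+1}$ for every $l$, and $k$-FRSB otherwise.
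\end{proof}

\begin{remark}
The strictly increasing pieces are smooth and have the known form. Indeed, if $b_l<a_{l+1}$, then $g$ vanishes on $[b_l,a_{l+1}]$, so $\phi=\psi$ there, and $\gamma_P=-\psi'=\frac12\xi'''(\xi'')^{-3/2}$ on $[b_l,a_{l+1})$.
\end{remark}

\end{document}
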